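\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simple Cubic-Time Algorithm for Boundary Labeling\\ on Two Adjacent Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ sites inside a rectangle and $n$ ports on two adjacent sides of it, the 1-bend 2-sided boundary labeling problem asks to match the sites to the ports by disjoint axis-aligned leaders, each with at most one bend, so that the total leader length is minimum. Bose, Carmi, Keil, Mehrabi and Mondal (SWAT 2018) solved this problem in $O(n^3\log n)$ time.

In this paper, we give a short, self-contained proof of their theorem, which also lowers the running time to $O(n^3)$. We replace disjointness by a weaker condition on a box that grows from the corner shared by the two sides. A shortest matching that satisfies this condition is found by a single dynamic program with at most four choices per entry. Its crossings can then be removed at no cost.
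\end{abstract}

\section{Introduction}
When the features of a map or a technical drawing are too dense to be labeled in place, the labels can be moved to the margin and joined to the features by lines called \emph{leaders}. Such a drawing is easiest to read if the leaders are short, have few bends and do not cross; see the survey~\cite{survey}.

We study \emph{1-bend 2-sided boundary labeling} in the adjacent model. The input consists of an axis-aligned rectangle $R$, a set of $n$ points (\emph{sites}) in its interior, and a set of $n$ points (\emph{ports}) in the interiors of two adjacent sides of $R$. A leader is an axis-aligned path with at most one bend that joins a site to a port and meets the boundary of $R$ only at that port. A \emph{matching} is a bijection between the sites and the ports, drawn with leaders, and its \emph{length} is the total length of these leaders. A \emph{labeling} is a matching whose leaders are pairwise disjoint. The task is to find a shortest labeling, or to report that there is no labeling. As in~\cite{bose,kindermann}, the input is in \emph{general position}: the horizontal and vertical lines through a site contain no other site and no port.

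\subparagraph{Related Work:}
Bekos et al.~\cite{bekos} introduced boundary labeling. They minimized the length in $O(n^2)$ time when the ports lie on one side or on two opposite sides, and Benkert et al.~\cite{benkert} reduced the time for one side to $O(n\log n)$. For adjacent sides, a labeling need not exist. Kindermann et al.~\cite{kindermann} decided its existence in $O(n^2)$ time and found a shortest one in $O(n^8\log n)$ time. Their starting point is that in a shortest labeling, an $xy$-monotone curve separates the leaders of the two sides.

Bose et al.~\cite{bose} improved the time for length minimization to $O(n^3\log n)$, which is the best previous bound we know of. Starting from the separating curve, they decompose a labeling along a sequence of maximal empty rectangles. This leaves constrained 1-sided subproblems of four types. These are solved by a second dynamic program, which relies on the algorithm of Benkert et al.\ and is accelerated by a structural result, the Good-Port-Separation property. Bose, Mehrabi and Mondal~\cite{faster} later used a simpler form of this decomposition, but only to decide existence.

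\subparagraph{Our Contributions:}
We show that a shortest labeling can be found in $O(n^3)$ time, for any distribution of the ports between the two sides. The proof needs no separation theorem, empty rectangles or 1-sided subproblems, and it does not invoke any earlier result. Its main ingredient is a class of matchings, which we call \emph{sweepable}, that may contain crossings. We prove three facts about this class:
\begin{enumerate}
\item[-] Every labeling is sweepable.
\item[-] A shortest sweepable matching can be found in $O(n^3)$ time.
\item[-] A shortest sweepable matching can be turned into a labeling of the same length.
\end{enumerate}

Several ideas come from earlier work. Assigning the ports of a side in sorted order, choosing the side of each site by dynamic programming, and removing crossings afterwards by exchanges is the approach of Bekos et al.~\cite{bekos} to one side and to opposite sides. Kindermann et al.~\cite{kindermann} follow a monotone grid path while counting the sites given to one side. They also use length-reducing exchanges between the two sides, and the corner rectangles in their strip condition are close relatives of our sealed boxes. The difference is that our path need not separate the two kinds of leaders, and is constrained only where it turns.

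\section{Computing Shortest 1-Bend 2-Sided Labelings}
In this section we define sweepable matchings and present the algorithm. After a reflection, we may assume that the ports lie on the bottom and left sides of $R$, and that these sides meet at the origin.

\subsection{Technical Background}
Let $a_1,\dots,a_p$ be the bottom ports from left to right, and let $b_1,\dots,b_q$ be the left ports from bottom to top, where $p+q=n$. We write $x(z)$ and $y(z)$ for the coordinates of a point $z$, and $d$ for the $L_1$ distance.

There is exactly one leader between a site $s$ and a port $t$. It consists of a \emph{stem}, which leaves $t$ perpendicularly to the boundary, and an \emph{arm}, which runs from the bend to $s$. Its length is $d(s,t)$. By general position, two leaders of a matching can meet only in a \emph{crossing}, i.e., a point interior to a horizontal segment of one and to a vertical segment of the other. To \emph{swap} two leaders is to exchange their ports.

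Let $0=x_0<x_1<\dots<x_U$ be the distinct $x$-coordinates of the origin, the sites and the ports, and define $0=y_0<y_1<\dots<y_V$ in the same way. Note that $U,V\le 2n$. A \emph{box} is a rectangle $B(u,v)=[0,x_u]\times[0,y_v]$. A \emph{right step} changes $B(u,v)$ to $B(u+1,v)$. It adds at most one input point to the box, namely a site or a bottom port. Likewise, an \emph{up step} changes $B(u,v)$ to $B(u,v+1)$ and adds at most one site or left port.

A \emph{sweep} is a sequence of steps from $B(0,0)$ to $B(U,V)$. Its \emph{turns} are the first box, the last box, and every box at which the direction changes. Given a matching, we call a box \emph{sealed} if every port in the box is matched to a site in the box. A sealed box thus contains the whole leader of each of its ports. The boxes $B(0,0)$ and $B(U,V)$ are always sealed. A matching \emph{fits} a sweep if all turns of the sweep are sealed, and it is \emph{sweepable} if it fits some sweep.

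For example, match the ports $(1,0)$, $(5,0)$, $(0,2)$ to the sites $(4,1)$, $(3,3)$, $(2,4)$, respectively. This matching fits the sweep that goes up to $y=1$, right to $x=4$, up to $y=4$, and right to $x=5$.

\begin{lemma}\label{lem:sweep}
Every labeling is sweepable.
\end{lemma}
\begin{proof}
It suffices to show that from every sealed box $B=B(u,v)\neq B(U,V)$, we can reach another sealed box by steps in a single direction. If $u=U$ or $v=V$, then we can reach $B(U,V)$. If one of the two steps from $B$ adds no port, then we take that step.

Otherwise, the right step adds a port $a$ and the up step adds a port $b$. Their stems are disjoint, so they do not both reach the point $(x_{u+1},y_{v+1})$. By symmetry, assume that the stem of $a$ does not. Call a bottom port \emph{tall} if its site lies above the line $y=y_v$. Then $a$ is not tall. Take right steps from $B$ until the next one would add a tall port, or until no right step remains. The resulting box $B'$ contains $a$, so $B'\ne B$.

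Let $t$ be a port in $B'\setminus B$. Since $t$ is a bottom port that is not tall, its site lies either in $B'$ or to the right of $B'$. In the latter case we stopped because of a tall port, and the arm of $t$ crosses the stem of that port, which is impossible. Hence $B'$ is sealed.
\end{proof}

\subsection{Algorithm}
The algorithm builds a sweep one step at a time. Whenever a site enters the box, it chooses a side and gives the site the first unused port on that side. We call a matching obtained in this way \emph{ordered} with respect to the sweep. Equivalently, the sites of $a_1,\dots,a_p$ enter the box in this order, and so do the sites of $b_1,\dots,b_q$. We first show that it is enough to consider ordered matchings.

\begin{lemma}\label{lem:order}
If a matching fits a sweep, then some ordered matching of no greater length fits the same sweep.
\end{lemma}
\begin{proof}
Suppose that the matching is not ordered. By symmetry, assume that two consecutive bottom ports $a,a'$, with $x(a)<x(a')$, are matched to sites $s',s$, respectively, where $s$ enters before $s'$. Swap these two leaders. A turn that contains $a$ or $a'$ contains $a$, hence $s'$, and hence $s$. Therefore all turns remain sealed. The two stems have total length $y(s)+y(s')$ before and after the swap, so we only need to compare the arms.

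\textbf{Case 1 ($x(s)<x(s')$):} After the swap, the $x$-coordinates are paired in sorted order, and so
\[
|x(s)-x(a)|+|x(s')-x(a')|\le |x(s')-x(a)|+|x(s)-x(a')|.
\]

\textbf{Case 2 ($x(s')<x(s)$):} Since $s$ is already in the box, $s'$ enters by an up step. Let $B$ be the last turn before this step. Up steps preserve the width, so $B$ has width at least $x(s)$. Since $B$ was sealed before the swap and does not contain $s'$, it does not contain $a$. Thus $x(s')<x(s)<x(a)<x(a')$, and the arms have total length $x(a)+x(a')-x(s)-x(s')$ both before and after the swap.

Each such swap reduces the number of pairs of ports on a common side whose sites enter in the wrong order. By repeating it, we arrive at an ordered matching.
\end{proof}

We describe the progress of the algorithm by a \emph{state} $(u,v,i,\delta)$. Here $B(u,v)$ is the current box, $i$ is the number of its sites that were given bottom ports, and $\delta\in\{\text{right},\text{up}\}$ is the direction of the last step. Let $N(u,v)$ be the number of sites in $B(u,v)$, and put $j=N(u,v)-i$. We require that $0\le i\le p$ and $0\le j\le q$.

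The ports matched to sites in the box are exactly $a_1,\dots,a_i$ and $b_1,\dots,b_j$. Hence the box is sealed if and only if it contains neither $a_{i+1}$ nor $b_{j+1}$, where a nonexistent port counts as lying outside. This depends only on the state. We call a step in direction $\delta'$ to a box $B(u',v')$ \emph{permitted} if $\delta'=\delta$ or the current box is sealed.

Let $T(u,v,i,\delta)$ be the least total length of the remaining leaders, over all ways to finish by permitted steps. Then $T(U,V,p,\delta)=0$, and every other state satisfies
\[
T(u,v,i,\delta)=\min_{\text{permitted steps}}
\begin{cases}
T(u',v',i,\delta'), & \text{if no site enters},\\[4pt]
\min\left\{\begin{array}{l}
d(s,a_{i+1})+T(u',v',i+1,\delta'),\\
d(s,b_{j+1})+T(u',v',i,\delta')
\end{array}\right\}, & \text{if a site $s$ enters}.
\end{cases}
\]
Terms involving a nonexistent port are omitted, and an empty minimum is $\infty$.

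\subparagraph{Time Complexity:}
Each line $x=x_u$ or $y=y_v$ with a positive index contains exactly one input point. After sorting, we can therefore tell in constant time which point, if any, a step adds, and we can tabulate $N$ in $O(n^2)$ time. There are $O(n^3)$ states. If we process them by decreasing $u+v$, then each entry of $T$ is a minimum of at most four known terms.

\begin{lemma}\label{lem:dp}
In $O(n^3)$ time, one can find a shortest sweepable matching or determine that no matching is sweepable.
\end{lemma}
\begin{proof}
Start in the state $(0,0,0,\text{right})$. Its box is sealed, so the first step may go in either direction. The complete sequences of choices in the recurrence correspond exactly to the pairs consisting of a sweep and an ordered matching that fits it, and the cost of a sequence is the length of the matching. By Lemma~\ref{lem:order}, the value $T(0,0,0,\text{right})$ is the minimum length of a sweepable matching, or $\infty$ if there is none. We fill the table in $O(n^3)$ time and recover the matching by following the minimizing choices.
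\end{proof}

This matching may have crossings. To remove them we use the following property, whose proof is the subject of Section~\ref{sec:uncross}.

\begin{enumerate}
\item[]\textbf{Uncrossing:} A shortest sweepable matching can be transformed in $O(n^2)$ time into a labeling of the same length.
\end{enumerate}

\begin{theorem}\label{thm:main}
For $n$ sites and $n$ ports in general position, with the ports on two adjacent sides of $R$, one can compute a 1-bend labeling of minimum total leader length, or determine that no labeling exists, in $O(n^3)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:dp}. If no matching is sweepable, then by Lemma~\ref{lem:sweep} there is no labeling. Otherwise, the Uncrossing property yields a labeling whose length is the minimum over all sweepable matchings. By Lemma~\ref{lem:sweep}, no labeling is shorter.
\end{proof}

\section{Uncrossing Property}\label{sec:uncross}
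The Uncrossing property rests on the following exchange argument.

\begin{lemma}\label{lem:swap}
Swapping two crossing leaders of a sweepable matching gives a sweepable matching of no greater length. If their ports lie on different sides of $R$, then the length strictly decreases.
\end{lemma}
\begin{proof}
Fix a sweep that the matching fits. Let the two leaders join the sites $s,s'$ to the ports $t,t'$, respectively, and let $z$ be a point where they cross.

Every point of a leader is coordinatewise at least as large as one of the two ends of that leader. So a box that meets a leader contains its site or its port, and a sealed box that meets a leader contains its site. Now a turn that contains $t$ or $t'$ contains the whole leader of that port, hence $z$, and hence both $s$ and $s'$. Therefore all turns remain sealed after the swap.

Since leaders are shortest $L_1$ paths, the triangle inequality gives
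\begin{equation}\label{eq:triangle}
d(s,t')+d(s',t)\le d(s,z)+d(z,t')+d(s',z)+d(z,t)=d(s,t)+d(s',t').
\end{equation}

Suppose now that $t$ is a bottom port and $t'$ is a left port. One enters by a right step and the other by an up step, so some turn contains exactly one of them. By symmetry, assume that it contains $t$. This turn contains $z$ but not $t'$, and so $y(z)<y(t')$. Thus $z$ is not on the stem of $t'$, and must be interior to the vertical arm that runs from height $y(t')$ to $s'$. It follows that $y(s')<y(z)$. Hence $z$ is higher than both $s'$ and $t$. This gives $d(s',t)<d(s',z)+d(z,t)$, so the inequality in~\eqref{eq:triangle} is strict.
\end{proof}

\begin{lemma}[Uncrossing]\label{lem:uncross}
A shortest sweepable matching can be transformed in $O(n^2)$ time into a labeling of the same length.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:swap}, the matching remains a shortest sweepable matching as long as we swap only crossing leaders. By the same lemma, leaders of different sides never cross in such a matching. It is thus enough to remove the crossings within each side by such swaps.

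Two bottom leaders can cross only where the arm of the lower site meets the stem of the higher site. Visit the sites matched to the bottom side in order of increasing $y$-coordinate. If the arm of the current site $s$ crosses any stems, then swap the leader of $s$ with the one whose crossing is nearest to $s$. This cuts the arm of $s$ back to that crossing. The old port of $s$, which now belongs to a higher site, lies beyond the new bend, so the new arm crosses no stem. Later swaps only permute ports among sites higher than $s$. They change neither the arm of $s$ nor the set of ports whose stems rise higher than $s$, so this arm stays free of crossings.

After this pass, no two bottom leaders cross. A symmetric pass handles the left side without changing any bottom leader. Each site takes $O(n)$ time.
\end{proof}

\section{Conclusion}
We have shown that, for length minimization on two adjacent sides, disjointness of the leaders can be replaced by the requirement that a growing box is sealed whenever it changes direction. This leads to an $O(n^3)$-time algorithm with one recurrence. Two questions remain. Can the time be brought down to the $O(n^2)$ known for opposite sides, as asked by Bose et al.~\cite{bose}? Is there a similar relaxation when the ports lie on three or four sides?

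\begin{thebibliography}{9}

\bibitem{bekos}
M.~A. Bekos, M.~Kaufmann, A.~Symvonis, and A.~Wolff.
Boundary labeling: Models and efficient algorithms for rectangular maps.
\emph{Computational Geometry}, 36(3):215--236, 2007.

\bibitem{survey}
M.~A. Bekos, B.~Niedermann, and M.~N\"ollenburg.
External labeling techniques: A taxonomy and survey.
\emph{Computer Graphics Forum}, 38(3), 2019. arXiv:1902.01454.

\bibitem{benkert}
M.~Benkert, H.~Haverkort, M.~Kroll, and M.~N\"ollenburg.
Algorithms for multi-criteria boundary labeling.
\emph{Journal of Graph Algorithms and Applications}, 13(3):289--317, 2009.

\bibitem{bose}
P.~Bose, P.~Carmi, J.~M. Keil, S.~Mehrabi, and D.~Mondal.
Boundary labeling for rectangular diagrams.
In \emph{Proc.\ SWAT 2018}, volume 101 of LIPIcs, pages 12:1--12:14, 2018. arXiv:1803.10812.

\bibitem{faster}
P.~Bose, S.~Mehrabi, and D.~Mondal.
(Faster) multi-sided boundary labelling.
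arXiv:2002.09740, 2020.

\bibitem{kindermann}
P.~Kindermann, B.~Niedermann, I.~Rutter, M.~Schaefer, A.~Schulz, and A.~Wolff.
Multi-sided boundary labeling.
\emph{Algorithmica}, 76(1):225--258, 2016. arXiv:1305.0750.

\end{thebibliography}

\end{document}
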